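\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Arbitrarily Many Extra Edges are Needed for Each Knot Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every $m$ there is an unknotted polygon in $\R^3$ that cannot be made planar without self-intersection, even if its edges may change length and $m$ new vertices may be inserted. The case $m=0$ answers a question of Calvo. More generally, for any polygon $Q$ and any $m$, some polygon of the same knot type cannot be deformed into $Q$ using $m$ extra edges.
\end{abstract}

\maketitle

\section{Introduction}

In Reidemeister's approach to knots \cite{Re}, two embedded polygons in $\R^3$ have the same knot type when they are related by subdividing edges and moving vertices. A {\em geometric isotopy} is a path in the space of embedded polygons with a fixed number of vertices. The edges stay straight along such a path, but they may change length. We say that a polygon $P$ is {\em $m$-reducible} to a polygon $Q$ if some subdivision of $P$ with $m$ new vertices is geometrically isotopic to a subdivision of $Q$. If $P$ and $Q$ have the same knot type, this holds for some $m$.

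Calvo \cite{Ca} showed that all unknotted hexagons are geometrically isotopic, as are all unknotted heptagons, while right-handed hexagonal trefoils fall into two classes. He recorded the open question of whether every unknotted polygon is geometrically isotopic to a planar one. Cantarella and Johnston \cite{CJ} and Biedl et al.\ \cite{Bi} found unknots that are stuck when edge lengths are held fixed, but their arguments depend on the lengths. The parallel question for diagrams concerns extra crossings. It is studied by Burton et al.\ \cite{Bu}, and Lunel, de Mesmay and Spreer \cite{LMS} showed that diagrams of split links can need arbitrarily many. We show that the answer to Calvo's question is negative, and that no bounded number of extra edges repairs it, for the unknot or for any other knot type. The proof uses compactness, and gives no estimate for the size of the examples.

Our starting point is Hagge's proof \cite{Ha} that the second Reidemeister move is needed for each knot type. He finds an unknot diagram on which the permitted moves can only decorate the edges locally, observes that the decorated diagram is obstructed in the same way as the original, and reaches other knot types by connected sum. We construct a polygon with such a self-renewing obstruction. The doubling of a path comes from \cite{CJ, Bi}, and the division of an unknot into two tangled halves from Freedman, He and Wang \cite{FHW}. Rigidity of nearly touching linkages was introduced by Connelly, Demaine and Rote \cite{CDR}. Lemma~\ref{pencils} uses the classical M\"obius net, and a related rigidity theorem for dense point sets is in \cite{Go}. The treatment of companion tori follows Schubert \cite{Sc}.

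\section{Main Theorem}

In outline, we place an unknot and a knot of the desired type on opposite sides of a sphere and join them by a long thin band. The band is woven so densely that the polygon is almost rigid up to projective maps, provided that certain subpaths, closed up into loops, keep their linking numbers. The loops are closed up in knotted {\em gates}. Extra vertices allow a few edges to stray, and these can damage any gate, but only a few gates at a time. We show that a damaged gate can be restored once the stray edges have left it. This needs one short arc across the sphere, which we keep away from the stray edges by sliding it around a grid. We then show that the linking numbers force each part of the polygon to use at least as many edges as it started with, so that the stray edges remain few.

We use two known facts. The exterior of the figure-eight knot is hyperbolic, so every incompressible torus or properly embedded annulus in it is boundary parallel, and its simplicial volume is positive \cite{Th}. The simplicial volume of a knot exterior is additive under connected sum and under cutting along incompressible tori \cite{So}.

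Identify $\R^3$ with an open hemisphere of $S^3\subset\R^4$ by central projection, and call great circles {\em lines}. A {\em projective map} is a map of $S^3$ induced by a matrix of positive determinant. For directed edges $e=pq$ and $f=rs$ put $\br{e,f}=\det(p,q,r,s)$. This vanishes exactly when their lines meet, and projective maps preserve its sign. Two edges are {\em $\delta$-close} if corresponding ends are within $\delta$ and each edge lies within $\delta$ of the other. A set of vertices is {\em generic} if no four are coplanar. Fix a polygon $Q$ and an integer $m\ge1$, and put $N=1000m$.

A {\em gate} is a union $E\cup D$, where $E\subset S^3$ is a figure-eight knot exterior and $D$ is a meridian disc of the complementary solid torus. A regular neighborhood of a gate is a ball. For a model, cut a window in one face of a hollow cube, and let $D$ be the rest of its surface. Cover the window from outside with a block $E$, through which a tunnel tied in a figure-eight knot leads into the cube.

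We first build a {\em scaffold}. Let $\Sigma$ be the boundary of a triangulated box whose top face contains an $N\times N$ square grid in its 1-skeleton, with the vertices perturbed into general position. Call its inside and outside the $-$ and $+$ sides. For each grid vertex $v$, put tiny model gates $v^-$ and $v^+$ at a small distance $\rho$ directly below and above $v$, with their windows facing away from $\Sigma$. These are the {\em wall gates}. The vertical segment joining their cubes is the {\em post} $c_v$. For adjacent $v$ and $w$, join the cubes of $v^-$ and $w^-$ by a thin solid prism, a {\em duct}, along the segment between their centers. Do the same for $v^+$ and $w^+$. The part of the parallelogram on the four centers that lies outside the cubes and ducts is the {\em membrane} $M_{vw}$. Also put $N$ tiny {\em base gates} on each side, at points in general position. We write the gates of the scaffold as $E_l\cup D_l$.

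The {\em cell} of $v$ is the closed $2\rho$-neighborhood of the grid edges at $v$. The gates $v^\pm$, the post $c_v$, and the ducts and membranes at $v$ {\em belong} to it. The cell of a base gate is a small ball around it. Five lines in general position have no common transversal, so the grid edges met by any line are covered by eight vertices. A line therefore meets the stars of at most $40$ vertices. By compactness, if the cells are thin enough,
\begin{equation}\label{cells}
\text{every line meets at most $50$ cells.}
\end{equation}

Away from the cells, choose five disjoint thin triangles whose planes are in general position, each with two vertices inside $\Sigma$ and its apex just outside. The part of such a triangle outside $\Sigma$ is a {\em fin}. Across each of the two edges at the apex draw two short segments in the plane of the fin. They lie outside $\Sigma$, cross that edge at different points, and have one end in the interior of the fin. Call them {\em feeler edges}. Let $U^\pm$ be what is left of the $\pm$ side after removing the gates, posts, ducts, membranes and fins. Both sets are connected.

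A {\em passage} of a path is a point where it crosses one of the discs. Passages cut edges into {\em pieces}, and the part of a path between consecutive passages is an {\em arc}. A polygonal path is {\em admissible} if the following hold.
\begin{itemize}
\item It misses the blocks $E_l$, the posts and the membranes, and it crosses the discs transversally, at interior points of its edges and of their faces.
\item An edge that meets a duct runs through its interior from end to end and has two passages. Every other edge has at most one.
\item Every arc outside the ducts contains at least two vertices.
\end{itemize}
If the first and last edges of a path cross the same disc, its {\em loop} is obtained by cutting it off at those passages and closing it up in the disc. Fix the following admissible paths, with all their vertices generic and in general position with respect to the fins and feeler edges.
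\begin{itemize}
\item The {\em frame} is an embedded graph that misses the fins. It consists of an unknot $K^-$, a path $G^-$ starting on $K^-$, a path that continues $G^-$ and crosses $\Sigma$ once, a path $G^+$ that continues this one, and a polygon $K^+$ with the knot type of $Q$ on which $G^+$ ends. Each of $K^\pm$ and $G^\pm$ lies on the $\pm$ side and crosses every disc on that side. We require admissibility also through the two trivalent vertices.
\item For each wall gate $a$ and each other gate $l$ on its side, there are two {\em ties}. A tie lies on that side and misses the fins. Its passages are through $a,l,a$, the first and last being on its end edges and in the same face of $D_a$. It leaves $D_a$ on one side, returns on the other, and runs once through each of the two tunnels, so that its loop is a connected sum of two figure-eight knots.
\item For each duct there is a {\em duct edge} running through it.
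\end{itemize}

Choose connected open sets $O^\pm$ with compact closures in $U^\pm$, and let $O$ be their union. An admissible path is {\em deep} if each of its pieces outside the ducts meets $O$. We take $O$ so large that the paths above are deep and have their vertices in $O$, that $O$ contains the inner vertices of the five triangles and the free ends of the feeler edges, and that every disc is crossed by a short segment with both ends in $O$.

A {\em probe} is a deep path on one side of $\Sigma$ that misses the fins, has its ends in $O$, and has generic vertices when taken together with the frame. Its passages are through $a,b,a$, where $a$ and $b$ are distinct base gates, the first and last passages being on its end edges. Probes with a given number of vertices form an open set. Since $O^\pm$ is connected, any short generic segment in $U^\pm$ that meets $O^\pm$ is an edge of a probe with any prescribed gates on that side. So there is a compact set $\mathcal P$ of probes with this property: for each $x\in\overline O$ and each pair of base gates on the side of $x$, some probe in the interior of $\mathcal P$ has those gates and passes through $x$ at an interior point of an edge.

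For each pair of base gates on the appropriate side we also fix some exceptional probes, which break the rules only at a fin. For each fin there is a {\em fin probe} on the $-$ side, containing the two edges at the apex. For each feeler edge there are two {\em feelers} on the $+$ side, containing that edge and continuing from its inner end to the two sides of the fin.

Now let a finite {\em list} of probes, ties and duct edges be given, with repetitions allowed. Exceptional probes may appear slightly displaced. We require that the listed feelers have been pushed off their fins, toward the side on which they continue, by more than the displacement of the listed fin probes. Extend each listed path to a {\em detour} from the end of $G^\pm$ back to its beginning. Apart from the listed path, the detour stays on its side and misses the fins, and together with $G^\pm$ it forms a deep closed polygon with generic vertices.

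Let $H$ be the following path. It starts on $K^-$ and runs along $G^-$, then along the first detour on that side, along $G^-$ again, along the next detour, and so on. After a last copy of $G^-$ it crosses $\Sigma$ along the frame, and does the same on the $+$ side, ending on $K^+$. Perturb $H$ so that $K^-\cup H\cup K^+$ is embedded, and thicken it to a band bounded by $H$ and a small generic translate of $H$. Our polygon $P$ is the resulting band sum of $K^-$ and $K^+$. These perturbations are always taken as small as the argument requires, and we regard the listed paths as subpaths of $P$.

The inside of $\Sigma$ together with a suitable thin neighborhood of the fins is a ball. Its boundary separates $K^-$ from $K^+$ and meets the band in one arc. Hence $P=K^-\#K^+$ has the knot type of $Q$, whatever the list.

Let $Y$ be an embedded polygon in $S^3$. A {\em marking} of $Y$ consists of
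\begin{itemize}
\item disjoint gates $E_l^*\cup D_l^*$, one for each gate of the scaffold;
\item a set of {\em fixed} gates, for which $E_l^*=E_l$ and $D_l^*=D_l$;
\item one post $c_v$, with $v^-$ and $v^+$ fixed;
\item a bijection from the passages of $P$ through the $D_l$ to those of $Y$ through the $D_l^*$, preserving the cyclic order and the index $l$.
\end{itemize}
We require that $Y$ miss the $E_l^*$ and the post and be transverse to the $D_l^*$, and that the post meet these gates only at its ends. A {\em cycle} is a closed curve made of arcs of the polygon, the post, and paths in the discs. Each cycle of $P$ has a counterpart in $Y$. If two cycles meet no common gate, their linking number does not depend on the paths in the discs. Our last requirement is:
\begin{itemize}
\item[(L)] The loop of a listed probe and any cycle that meets neither of its gates have the same linking number in $P$ as their counterparts have in $Y$.
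\end{itemize}

Passages through fixed gates cut $P$ and $Y$ into corresponding {\em spans}. A subpath of $P$ is {\em $\delta$-faithful} if $Y$ has a subpath, its {\em copy}, whose edges are $\delta$-close to its own in order, and whose passages through fixed gates are those assigned by the marking. When $\delta$ is not mentioned, it is small enough that copies are admissible with the same passages as the originals, and that the loops of ties keep their knot type. An arc of $P$ is {\em returning} if both its ends lie on one disc.

The next two lemmas repair markings. In both, the gates that were fixed stay fixed, and the bijection is unchanged at those gates.

\begin{lmm}\label{slide}
Let $Y$ be marked with post $c_v$, and let $w$ be a neighbor of $v$ with $w^\pm$ fixed. Suppose that $Y$ misses $M_{vw}$, that it meets the two ducts from $v$ to $w$ only in segments running from end to end, and that each of these ducts has a faithful duct edge. Then $Y$ has a marking with post $c_w$.
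\end{lmm}

\begin{proof}
In each duct the segments form a braid. We can therefore extend the membrane by a strip in the duct that reaches the copy of the duct edge and misses the other segments. We get a disc $M$ with interior disjoint from $Y$. Its boundary consists of $c_w$ and an arc $b$, made of $c_v$, two segments of $Y$, and paths in fixed discs.

The gates that are not fixed miss $b$, because the two segments are the counterparts of arcs of $P$. So an isotopy supported near $M\smallsetminus b$, which moves neither $Y$ nor the fixed gates, pushes them off $M$ across $c_w$. Now $M$ misses the counterpart of the loop of every listed probe, so the cycle $\partial M$ links none of them. The same holds in $P$. Adding a multiple of $\partial M$ changes a cycle through $c_w$ into one through $c_v$, and involves only wall gates. Thus (L) holds for $c_w$.
\end{proof}

\begin{lmm}\label{restore}
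Let $Y$ be marked, let $a^\pm$ be the gates of its post, and let $i$ be a gate that is not fixed. Suppose the following hold:
\begin{enumerate}
\item For each gate $l\ne a^\pm$, some tie from $a^-$ or $a^+$ through $l$ is faithful.
\item Each returning arc of $P$ at a gate that is not fixed, closed up in its disc, has nonzero linking number with the loop of a faithful listed probe whose gates are fixed.
\item $Y$ misses $E_i$ and crosses $D_i$ transversally, no more often than $P$ does.
\end{enumerate}
Then $Y$ has a marking with the same post in which $i$ is also fixed.
\end{lmm}

\begin{proof}
Let $Z_l$ be the loop of the copy of the tie through $l$. It crosses $D_l^*$ once, and it meets no other gate of the marking except $a^-$ or $a^+$. It misses $D_i$ if $l\ne i$, and $Z_i$ crosses $D_i$ once. Call the loops of the copies of the probes in (2) {\em guards}. They miss $D_i$ and all gates that are not fixed. For a disc $\Delta$, write $|\Delta|$ for the number of points in $\Delta\cap Y$.

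We first match up the blocks. Let $X$ be the exterior of the union of $Y$, the post and the fixed gates. This union is connected, so $X$ is irreducible. Let $a$ be the gate at which $Z_i$ is closed up. The knot $Z_i$ has odd winding number in the solid torus complementary to each of $E_i$, $E_i^*$ and $E_a$. So their boundaries are incompressible in the exterior of $Z_i$, and the first two are incompressible in $X$.

Isotope $E_i^*$ in $X$ so that the two tori meet minimally. They are then disjoint, because $E_i$ contains no essential annulus. If $E_i$ and $E_i^*$ were disjoint, the exterior of $Z_i$ would contain three disjoint figure-eight exteriors with incompressible boundary. This is impossible, since its simplicial volume is twice that of one of them. Hence one of $E_i$, $E_i^*$ contains the other, and their boundaries are parallel. After an ambient isotopy supported in $X$, applied to the whole marking, we have $E_i^*=E_i$.

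Call a meridian disc $\Delta$ for $E_i$ {\em eligible} if it is transverse to $Y$, crosses $Z_i$ once, and misses the fixed gates, the post, the guards, and the $Z_l$ and $E_l^*$ with $l\neq i$. We claim that $|\Delta|\ge|D_i^*|$ for every eligible $\Delta$, and that in the case of equality there is a marking with $E_i^*=E_i$ and $D_i^*=\Delta$.

We may assume that $\partial\Delta$ misses $\partial D_i^*$ and that $\Delta$ meets the discs $D_l^*$ transversally in circles. Let $\delta\subset\Delta$ be an innermost disc, and let $\delta^*\subset D_l^*$ be the disc with the same boundary. If there are no circles, take $l=i$, $\delta=\Delta$ and $\delta^*=D_i^*$. Let $B_l$ be a thin ball neighborhood of the gate $E_l^*\cup D_l^*$. The disc $\delta$ cuts the complement of $B_l$ into two balls. Let $B$ be the one that does not contain the post and its gates.

For $k\ne l,a^\pm$, the closed curve $Z_k$ misses $B_l$, meets $\delta$ at most once, and meets one of $a^\pm$. It therefore lies outside $B$, and so does the gate $k$. The guards lie outside $B$ too. Suppose a component of $Y\cap B$ had both ends on $B_l$. It would be the counterpart of a returning arc, and could be closed up inside the ball $B\cup B_l$. It would then link no guard, contrary to (2) and (L). So every component with an end on $B_l$ has its other end on $\delta$. The disc $B\cap B_l$ contains at least one point of $Y$ next to each point of $\delta^*\cap Y$. Hence $|\delta|\ge|\delta^*|$.

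If $|\delta|=|\delta^*|$, the components of $Y\cap B$ pair the points of $\delta^*\cap Y$ with those of $\delta\cap Y$. Replace $\delta^*$ by $\delta$ in $D_l^*$. Passages move along $Y$ without changing their order. Cycles that meet the gate $l$ change only inside the ball $B\cup B_l$, which misses all other cycles. So we again have a marking.

We now prove the claim by induction on the number of circles. The case of no circles has just been done. If some innermost $\delta$ has $|\delta|=|\delta^*|$, make the replacement and push the new disc off $\Delta$, which reduces the number of circles.

Otherwise choose an innermost $\delta$ with $|\delta|$ least. Its disc $\delta^*$ contains a disc $\delta_1^*$ that is innermost on $D_l^*$. The disc $\delta_1\subset\Delta$ with the same boundary contains an innermost disc of $\Delta$, so
\[
|\delta_1|\ge|\delta|>|\delta^*|\ge|\delta_1^*|.
\]
Replace $\delta_1$ by a parallel copy of $\delta_1^*$. Each $Z_k$ crosses the sphere $\delta_1\cup\delta_1^*$ an even number of times, and it crosses each of the two discs at most once. It follows that the new disc is eligible. It has fewer circles and fewer points of $Y$ than $\Delta$, so $|\Delta|>|D_i^*|$ by induction. This proves the claim.

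It remains to deal with the intersections of $D_i$ with the tori $\partial E_l^*$, for $l\ne i$. Remove the circles that are inessential on these tori by surgery along innermost discs of the tori. No circle can remain. For an innermost one on the resulting disc would bound a meridian disc for some $E_l^*$ that misses $Z_l$. We have thus obtained an eligible disc $\Delta$ with $\Delta\cap Y\subset D_i\cap Y$. By the claim and (3),
\[
|D_i^*|\le|\Delta|\le|D_i|\le|D_i^*|.
\]
So none of the surgeries removed a point of $Y$. The exterior of $E_i$ in $X$ is irreducible, and hence each surgery can be realized by an isotopy there. Take the marking containing $\Delta$ that the claim provides, and undo these isotopies.
\end{proof}

We turn to rigidity. No continuity is assumed in the next lemma.

\begin{lmm}\label{pencils}
Let $e$ and $e'$ be segments crossing transversally at an interior point $x$, and let $\mathcal U$ and $\mathcal U'$ be small neighborhoods of them in the space of segments. There is a set $\mathcal V\subset\mathcal U$, dense in a neighborhood of $e$, with the following property. Let $\mathcal G$ be a neighborhood of the identity among projective maps, and let $\eps$ be small enough. Suppose $\psi$ moves each member of $\mathcal U\cup\mathcal U'$ by at most $2\eps$, and $\br{\psi f,\psi f'}=0$ whenever $f\in\mathcal U$ meets $f'\in\mathcal U'$. Then some $g\in\mathcal G$ takes $\psi f$ into the line of $f$ for all $f\in\mathcal V$.
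\end{lmm}

\begin{proof}
Choose three segments through $x$ in $\mathcal U$ and three in $\mathcal U'$. We take each triple of directions to be independent, and the six directions not to lie on a conic. For $p$ near $x$, translate the segments to pass through $p$, and let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be the lines of their images under $\psi$. For small $\eps$ these satisfy the same conditions on directions.

In affine coordinates with axes parallel to the $a_j$, the direction $d$ of any common transversal of the $a_j$ satisfies
\[
\lambda_1d_2d_3+\lambda_2d_1d_3+\lambda_3d_1d_2=0,
\]
where $\lambda_1,\lambda_2,\lambda_3$ are the signed gaps between the three pairs of lines. All six directions satisfy this equation, so the gaps vanish. Thus the $a_j$ pass through a point $\Phi(p)$, which tends uniformly to $p$ as $\eps\to0$. A line that meets three concurrent lines with independent directions contains their common point. So the $b_j$ pass through $\Phi(p)$, and then so does the line of $\psi f$ for every $f\in\mathcal U$ through $p$.

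Take a small tetrahedron $T$ with $x$ in its interior. Consider the finitely many directions that join two of its points with barycentric coordinates in $\frac14\mathbb Z$. We make $T$ so elongated along $e$ that every chord in one of these directions lies in a member of $\mathcal U$. Then $\Phi$ maps each such chord into a line.

Let $g$ be the projective map near the identity for which $g\Phi$ fixes the vertices and the centroid of $T$. It lies in $\mathcal G$ if $\eps$ is small. A point is fixed by $g\Phi$ if it lies on two of our chords, each containing two fixed points. The midpoints of opposite edges are fixed, since only one line through the centroid meets both edges.

Suppose that the vertices and edge midpoints of a triangle homothetic to a face are fixed. In barycentric coordinates on that triangle, $(2,1,1)/4$ lies on a median and a midline. The point $(3,1,0)/4$ lies on a side and on the line through $(2,1,1)/4$ and $(1,1,2)/4$. These points and their permutations are therefore fixed, and the hypothesis passes to the four half-size triangles. By induction all dyadic points of $\partial T$ are fixed. Chords parallel to the edges then show that all dyadic points of $T$ are fixed. Let $\mathcal V$ consist of the members of $\mathcal U$ that contain two of them.
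\end{proof}

A probe $s$ is {\em $\eta$-accurate} in $Y$ if some listed path within $\eta$ of $s$ is faithful, and each edge of its copy has both ends within $\eta$ of the line of the corresponding edge of $s$. As $\eta\to0$, the loop of the copy then tends to that of $s$, apart from the closing path in the disc.

\begin{lmm}\label{rigid}
There is a compact set $\mathcal Q\supset\mathcal P$ of probes with the following property. Let $\mathcal G$ be a neighborhood of the identity, and let $\eps$ be small enough. For every finite $F\subset\mathcal P$ and every $\eta>0$, there is a list of probes, as close as we please to $\mathcal Q$, for which the following holds whenever the list of $P$ contains it. If $Y$ is marked with at least six fixed base gates on each side, and all but $9m$ of these listed probes are $2\eps$-faithful, then there is $g\in\mathcal G$ such that every probe of $F$ with fixed gates is $\eta$-accurate in $g(Y)$.
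\end{lmm}

Here the copies in $g(Y)$ are the images of the copies in $Y$.

\begin{proof}
A {\em contact} is a pair of probes with no common gate whose loops meet in just one point, where an edge $e$ of the first crosses an edge $e'$ of the second transversally. Near a contact, the linking number of the two loops takes two values, one for each sign of $\br{e,e'}$. So (L) gives the following, for small $\eps$.
\begin{itemize}
\item[($*$)] If two $2\eps$-faithful listed probes with fixed gates are near a given contact, then $\br{e,e'}$ has the same sign in $Y$ as in $P$.
\end{itemize}

There are finitely many possible sets of fixed gates. We make the next choices for each of them, and consider only probes with fixed gates. On each side choose one contact, the {\em core}, and apply Lemma~\ref{pencils} to its two edges. Here we vary the two probes by moving only the ends of these edges.

Any edge of any probe on that side can be joined to the first edge of the core by a chain of short segments in $O^\pm$, each crossing the next. Extend the segments to probes in general position, so that consecutive probes have no common gate and form a contact. Choose successively small neighborhoods of these probes. We ask that ($*$) apply to consecutive neighborhoods, and that the distinguished edge of each probe in one neighborhood cross the distinguished edge of some probe in the preceding one. For the core we use the neighborhood in which $\mathcal V$ is dense.

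By compactness, finitely many chains reach every edge of every probe in $\mathcal P$. Add chains ending at the edges of the exceptional probes. Let $\mathcal Q$ consist of the closures of all these neighborhoods, the two families at each core, and the exceptional probes. Take $\eps$ small enough for Lemma~\ref{pencils}, and for ($*$) at all the contacts chosen and at those between fin probes and feelers.

Let $F'\subset\mathcal Q$ be finite, with $F\subset F'$, and let $k\geq 1$. Choose $r$ so large that among any $r-9m$ ways of moving all the probes of $F'$ by at most $1$, some two differ by less than $1/k$. Choose a vector $u$ with $r|u|<1/k$, parallel to no plane spanned by two crossing edges of probes in $F'$. List the translates $s+ju$ for $s\in F'$ and $1\le j\le r$, pushing the feelers off their fins by a further $O(1/k)$. We claim that this list works for some $F'$ and $k$, with $k$ as large as we please.

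If not, take a counterexample $Y$ for each pair $(F',k)$ with $k$ large. There are indices $i\ne j$ for which all the $s+iu$ and $s+ju$ are $2\eps$-faithful, and their copies are within $1/k$ of each other. Assign to $s$ the copy of $s+iu$. Take the limit along an ultrafilter on the pairs $(F',k)$ that contains every set $\{F'\supset F_0,\ k\ge k_0\}$. The set of fixed gates is constant along it. We obtain a map $\psi$ that moves each probe of $\mathcal Q$ by at most $2\eps$. By ($*$), near each chosen contact we have
\begin{equation}\label{weak}
\br{\psi e,\psi e'}\,\br{e,e'}\ge0.
\end{equation}

Suppose that $e$ and $e'$ come from the two families at a core, and that they meet. Then $\br{e+iu,e'+ju}$ and $\br{e+ju,e'+iu}$ have opposite signs. By ($*$) the same is true for their copies. But these two numbers differ by $O(1/k)$, so in the limit $\br{\psi e,\psi e'}=0$. Lemma~\ref{pencils} now gives a map $g^\pm\in\mathcal G$ for each side.

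Call an edge $e$ of a probe {\em exact} if $g^\pm\psi e$ lies on the line of $e$. Exactness spreads along the chains. Indeed, suppose that $e'$ is exact as it ranges over a dense subset of an open set of segments, one of which crosses $e$. By \eqref{weak} and continuity,
\[
\br{g^\pm\psi e,f}\,\br{e,f}\ge0
\]
for all $f$ in that open set. If $f$ crosses $e$, the second factor takes both signs near $f$, so the first vanishes at $f$. Thus the line of $g^\pm\psi e$ meets an open cone of lines through each point of an interval on $e$. It must contain those points, so $e$ is exact. Hence all edges of the probes in $\mathcal P$ and of the exceptional probes are exact.

Finally, let $e$ be an edge at the apex of a fin, and let $f$ be a feeler edge crossing it. The two feelers containing $f$ were pushed to opposite sides. So ($*$) gives both weak inequalities for $\br{g^+(g^-)^{-1}e,f}$, and this number is zero. There are two such edges $f$, crossing $e$ at different points, so $g^+(g^-)^{-1}e$ lies in the plane of the fin. This holds for both edges at the apex. Therefore $g^+(g^-)^{-1}$ preserves five planes in general position, and $g^+=g^-$. Since $F$ is finite, this map makes the probes of $F$ with fixed gates $\eta$-accurate in some of the supposed counterexamples. This is a contradiction.
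\end{proof}

We can now fix our constants. The conditions on a detour are open. So there is a compact set of detours in which every tie, every duct edge and every path near $\mathcal Q$ can be placed, and we use only these.

At most $150m$ gates on each side will ever fail to be fixed. Each of $G^\pm$ and $K^\pm$ then has more than $100$ passages through fixed gates. A {\em window} is a subpath of $P$ with at most $20$ such passages. Up to our perturbations, a window is a simple path in the frame or in the union of $G^\pm$ with one detour. By genericity and compactness we have the following, with bounds independent of the list.
\begin{itemize}
\item[(W)] A window has a bounded number of edges. Within it, the lines of nonconsecutive edges are a definite distance apart, and the lines of consecutive edges make a definite angle.
\end{itemize}

No line contains edges of two different ties. So by compactness there is $\theta>0$ with the following property. Every piece of $P$ outside the ducts contains an interval in $O$, of length $\theta$, that is more than $\theta$ from the ends of its edge and from one of the two ties for each pair of gates.

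Choose $\zeta<\theta/2$ so small that $\zeta$-close copies of windows are admissible with the same passages, that they preserve the knot types of the loops of ties, and that moving the vertices of the frame by $2\zeta$ leaves them generic. We also ask that the $\zeta$-neighborhood of every gate, post, duct and membrane lie in each cell to which it belongs. Let $\mathcal G$ be a convex neighborhood of the identity matrix whose members move points by less than $\zeta/2$. Let $\eps<\zeta/4$ be as in Lemma~\ref{rigid}.

A returning arc has a piece that meets $O$, so it is crossed by a probe from the interior of $\mathcal P$ with any prescribed pair of other base gates on that side. Pushing the probe off to one side or the other, we get a nonzero linking number. By compactness, finitely many probes suffice for all returning arcs and all such pairs of gates. From now on the list contains each of these probes, each tie and each duct edge at least $10m+q$ times, where $q$ is the number of vertices of $Q$.

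Let $Y$ have $m$ more edges than $P$, and let $\delta\le\zeta$. We say that $Y$ is {\em $\delta$-settled} if the following hold:
\begin{enumerate}
\item[(S1)] All but at most $3m$ edges of $Y$ are designated {\em good}, and the others are {\em stray}. Each good edge is $\delta$-close to an edge of $P$, its {\em original}. Distinct good edges have distinct originals, and consecutive ones have consecutive originals.
\item[(S2)] All but at most $150m$ cells are designated {\em clean}, and stray edges miss everything that belongs to a clean cell. There is a marking whose fixed gates are those of the clean cells, and whose post lies in a row of the grid consisting of clean cells.
\item[(S3)] All but at most $9m$ listed paths are $\delta$-faithful.
\end{enumerate}
We say that $Y$ is {\em firmly settled} if it is $\eps$-settled and its stray edges miss the clean cells altogether.

\begin{lmm}\label{pin}
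There are a finite set $F\subset\mathcal P$ and $\eta>0$, independent of the list, with the following property. Suppose $Y$ is $\zeta$-settled and all probes of $F$ with fixed gates are $\eta$-accurate. Then the good edges can be chosen anew so that {\rm(S1)} holds with $\delta=\eps$. Moreover, all but $9m$ listed paths meet only spans that are $\eps$-faithful for the given marking.
\end{lmm}

\begin{proof}
By (S1) and (S2), an edge of $Y$ has at most two passages through fixed gates, so it meets at most three spans. A span of $Y$ consists of at most $3m$ stray edges and at most $3m+1$ runs of good ones. By (W) it has a bounded number of edges.

Let $\kappa>0$. We claim that, for suitable $F$ and $\eta$, every edge $e$ of $P$ has a {\em partner} $f$ in $Y$ in the following sense. The edges $e$ and $f$ meet corresponding spans, their directed lines are within $\kappa$, and $f$ passes within $\kappa$ of a point of $e$ that is at least $\theta$ from its ends.

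Take a piece of $e$ outside the ducts, let $I$ be the interval in it that was provided with $\theta$, and let $\sigma$ be the span containing it. Close $\sigma$ up to a cycle $Z$ by joining each of its ends, if necessary, to the gate of the post on the same side. For this use half of a faithful tie that is more than $\theta$ from $I$. Add the post if the two ends are on different sides. In the counterpart $Z'$ of $Z$, only the edges of the span can come near $I$.

Suppose the claim fails along a sequence in which $\eta\to0$ and $F$ increases to a dense subset of $\mathcal P$. Pass to a subsequence on which the fixed gates are constant, and on which $I$ and the polygonal parts of $Z$ and $Z'$ converge. Choose $x\in I$ so that every limit edge through $x$ contains it in its interior and lies on the line of $e$.

Take a probe $s$ in the interior of $\mathcal P$, with fixed gates that $Z$ does not meet, having an edge that crosses $e$ transversally at $x$. By general position we may assume that $s$ misses both limit curves elsewhere. Choose two probes near $s$ from the dense set, passing on opposite sides of $e$. Far along the sequence, the linking numbers of their listed versions with $Z$ differ by one. By (L), so do the linking numbers of their copies with $Z'$.

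These copies are accurate. Their loops are therefore joined by a small homotopy that meets $Z'$ only near $x$, the closing paths moving within a disc that $Z'$ misses. Hence the algebraic number of limit edges of $Z'$ through $x$ is the same as for $Z$. One of them has the direction of $e$, and it provides a partner. This contradiction proves the claim.

Choose a partner for each edge of $P$, with $\kappa$ very small. If two edges have equal or consecutive partners, they lie in one window. By (W), the partners can be equal only if the edges are equal. If they are consecutive, their common vertex is near both lines, so the edges are consecutive. That vertex is then near the common vertex of the two edges or near its antipode. Each partner is shorter than $\pi$ and passes near an interior point of its edge, in the same direction. It follows that a partner whose two neighbors are also partners is $\eps$-close to its edge, and that the order is preserved. Call these partners good. Exactly $m$ edges of $Y$ are not partners, so at most $3m$ are stray. This gives (S1).

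The stray edges meet at most $9m$ spans of $Y$. Consider any other span, corresponding to a span $\sigma$ of $P$ that does not lie in a duct. Its edges are good, so it is a copy of some span $\sigma'$ of $P$. Now $\sigma$ contains a whole edge, and the partner of that edge meets our span of $Y$. Hence $\sigma'=\sigma$, and $\sigma$ is $\eps$-faithful. A span lying in a duct is faithful when its neighbor is. Each span meets at most one listed path, because consecutive detours are separated by a copy of $G^\pm$. The last assertion follows.
\end{proof}

Take $F$ and $\eta$ from Lemma~\ref{pin}, and add to the list the probes that Lemma~\ref{rigid} supplies for them. This completes the construction of $P$.

\begin{thrm}\label{mainthrm}
Let $Y_t$, $0\le t\le1$, be a geometric isotopy in $\R^3$ during which no five vertices are ever coplanar. If some projective image of $Y_0$ is firmly settled, then so is some projective image of $Y_1$.
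\end{thrm}

\begin{proof}
Suppose first that $Y$ is firmly settled, and that we move it by a geometric isotopy in $S^3$ that displaces no point by more than $\eps$. During the motion the polygon misses the fixed blocks and the post, and it remains transverse to the fixed discs. So the motion extends to an ambient isotopy that preserves the fixed gates and the post. This isotopy carries the marking along, and the result is $2\eps$-settled.

Apply the map $g$ of Lemma~\ref{rigid}, reaching it by a path in $\mathcal G$ and carrying the marking along in the same way. We obtain a $\zeta$-settled polygon $Y'$ that satisfies the hypothesis of Lemma~\ref{pin}. Choose its good edges anew by that lemma, and call a cell {\em newly clean} if it meets no new stray edge. By \eqref{cells}, all but $150m$ cells are newly clean.

Since $N>300m$, the grid has a clean column, and a row that is both clean and newly clean. Use Lemma~\ref{slide} to move the post along its own row to that column, and along the column to that row. The hypotheses hold by the old conditions (S1)--(S3), because each duct edge is listed more than $9m$ times.

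Next apply Lemma~\ref{restore}, one gate at a time, to the gates of newly clean cells that are not yet fixed. Hypotheses (1) and (2) hold by the old (S3), and they persist as gates are added. Hypothesis (3) holds because every edge of $Y'$ that meets a newly clean cell is $\eps$-close to its own distinct original.

A span that was $\eps$-faithful has the same sequence of passages through the added gates as its copy. Since markings preserve order, it remains faithful. Finally, declare fixed only the gates of newly clean cells. This shows that $Y'$ is firmly settled.

It remains to see that finitely many such steps cover the isotopy. Consider all projective maps $A$ for which $A(Y_t)$ is firmly settled for some $t$, and scale the matrices $A^{-1}$ to have norm one. We claim that they lie in a compact set of invertible matrices. Otherwise some sequence of them converges to a singular matrix $C\ne0$, while the times converge to some $t$.

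By (S1), each polygon $A(Y_t)$ in the sequence has eight vertices near eight distinct vertices of $G^-$. After passing to a subsequence, they have constant labels and converge to eight generic points. At most three of these lie in the kernel of $C$. The other five are mapped by $C$ to five distinct vertices of $Y_t$, which are then coplanar. This contradiction proves the claim.

By uniform continuity there is now $\tau>0$ such that, for each of these maps $A$, the polygon $A(Y_t)$ moves by less than $\eps$ during any time interval of length $\tau$. The first part of the proof therefore takes us from any time to every time at most $\tau$ later.
\end{proof}

\begin{thrm}\label{every}
For every embedded polygon $Q$ and every $m\ge0$, there is a polygon $P$ with the knot type of $Q$ that is not $m$-reducible to $Q$. In particular, there is an unknotted polygon that cannot be made planar by a geometric isotopy after inserting any $m$ new vertices.
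\end{thrm}

\begin{proof}
An extra subdivision vertex can always be carried along, so we may assume that $m\ge1$. Let $P$ be the polygon constructed above. Suppose that $Y_t$ is a geometric isotopy from a subdivision of $P$ with $m$ new vertices to a subdivision of $Q$. Embedded polygons form an open set, and those with five coplanar vertices form a subset of codimension two. So we may perturb the whole path, including its ends, to avoid them.

The polygon $Y_0$ is firmly settled. Its stray edges are the at most $2m$ edges created by subdivision, and the scaffold itself provides the marking. By Theorem~\ref{mainthrm}, a projective image of $Y_1$ is firmly settled as well.

Consider a tie whose wall gate $a$ is fixed in the final marking. More than $q$ of its listed occurrences are faithful. They give more than $q$ disjoint subpaths of $Y_1$, each of which forms a nontrivial knot together with the segment joining its ends.

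On the other hand, $Y_1$ is a small perturbation of a subdivision of $Q$. One of these subpaths has in its interior none of the $q$ vertices that come from $Q$. It is then monotone in the direction of an edge of $Q$. Together with the segment joining its ends, it forms a curve with a single maximum in that direction, and such a curve is unknotted. This contradiction proves the first statement.

For the second, take $Q$ to be a triangle. Every embedded planar polygon is geometrically isotopic, within its plane, to a subdivided triangle.
\end{proof}

\end{document}
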